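# Turing, Turing–Hopf and Hopf instabilities in a DC semiconductor–gas-discharge system: Analytical dispersion relation and phase diagram

Claude

*Autonomous unpublished manuscript*

**Abstract.** A planar gas discharge in series with a high-Ohmic layer forms patterns under a DC voltage. For the minimal drift model of this system, Rafatov, Šijačić and Ebert found Hopf and Turing–Hopf instabilities numerically, but no Turing instability. Here their eigenvalue problem is treated analytically. At small current, the dispersion relation is derived with error bounds that are uniform in the wave number and in all parameters of the layer. It gives the threshold of every low-current instability in closed form. The model turns out to have a pure Turing instability: on a falling characteristic, it is the first instability for any sufficiently conducting layer thicker than $\sqrt3/\pi$ gap widths. Long gaps have a further Turing–Hopf instability, driven by the ion transit time, whose threshold current tends to zero with the conductivity. For large dielectric constant, the phase diagram is obtained for all conductivities. The short-wave growth rate is derived at arbitrary current.

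## I. Introduction

### A. The system and its patterns

Consider a thin gas gap and a semiconductor plate between two planar electrodes at constant voltage. Depending on voltage and conductivity, experiments show a uniform steady glow, uniform oscillations, or transversal structures such as stripes and filaments (see [1] and the references there).

The uniform steady state can lose stability in several ways. The critical mode can be oscillatory and uniform (Hopf), oscillatory with finite wavelength (Turing–Hopf), or stationary with finite wavelength (Turing). A theory should say which of these occurs first, and at what current.

### B. State of the theory

Rafatov, Šijačić and Ebert [1] studied a model with drift, impact ionization, secondary emission, space charge and an Ohmic layer, extending the one-dimensional analysis of [2]. They solved the linearized equations numerically and made three observations:

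- The instability is of Turing–Hopf type at high resistance and of Hopf type at lower resistance.
- No Turing instability appeared.
- The growth rate tends to zero from below at large wave number.

Related work falls into three groups.

(i) For uniform perturbations, the Townsend discharge has long been described by an inductance and a negative resistance [3]; see [4] for semiconductor cathodes. Between metal electrodes, its transversal ionization instability was analyzed in [5], and stationary bifurcations of the drift model were computed in [6]. Rigorous results on steady states of related models were obtained in [7].

(ii) The idea that a resistive layer acts as a long-range inhibitor goes back to phenomenological models [8]. A reaction-diffusion reduction near breakdown was derived in [9].

(iii) After [1], stationary patterns in cryogenic systems were explained by adding gas heating [10,11], and three-dimensional simulations were performed [12].

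We know of no earlier dispersion relation for the coupled layers that is controlled at all wave numbers, and of no proof of which instability comes first.

### C. Questions answered in this paper

We keep the model of [1] unchanged and prove three theorems.

- Theorem 1 reduces the spectral problem at small current to a perturbed quadratic equation with explicit coefficients.
- Theorem 2 gives the short-wave growth rate at any current. It proves the third observation of [1] for all parameters.
- Theorem 3 gives the threshold and the type of the first instability. It reproduces the order of the two regimes of [1] and yields two further instabilities, one of them of Turing type.

Section II defines the model, and Sec. III reduces the eigenvalue problem to a determinant. Section IV derives the dispersion relations. Section V contains the phase diagram and a comparison with the eigenvalues published in [1]. Section VI discusses the scope of the results, and the appendix lists the coefficients. Numbers not quoted from [1] are evaluations of closed formulas.

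## II. The model

### A. Layers and boundary conditions

In the dimensionless units of [1], the gas fills $0<z<L$. The rescaled electron density $s$, the ion density $\rho$ and the field $\boldsymbol{\mathcal E}=-\nabla\phi$ obey

$$
-\nabla\cdot(s\boldsymbol{\mathcal E})=\partial_\tau\rho+\nabla\cdot(\rho\boldsymbol{\mathcal E})=s|\boldsymbol{\mathcal E}|\,\alpha(|\boldsymbol{\mathcal E}|),\qquad \nabla\cdot\boldsymbol{\mathcal E}=\rho, \tag{1}
$$

with $\alpha(\mathcal E)=e^{-1/\mathcal E}$. At the anode $z=0$ we have $\rho=\phi=0$, and at $z=L$ we have $s=\gamma\rho$.

The semiconductor has thickness $L_s$, conductivity $\sigma_s$, dielectric constant $\varepsilon$ and no bulk charge. Its outer face is held at potential $-\mathcal U_t$. The potential and the total normal current, including the displacement current, are continuous at $z=L$.

### B. Rescaling and stationary state

Let $\Lambda=\ln(1+1/\gamma)<L$. The Townsend field is $\mathcal E_T=1/\ln(L/\Lambda)$. We now measure lengths in units of $L$, fields in units of $\mathcal E_T$ and times in units of $L/\mathcal E_T$. The current density $J$, the wave number $k$ and the layer parameters become

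$$
\delta=\frac{JL}{\mathcal E_T^2},\qquad \kappa=kL,\qquad S=\frac{\sigma_sL}{\mathcal E_T},\qquad \ell=\frac{L_s}{L}.
$$

The ionization coefficient becomes $a(E)=L\alpha(\mathcal E_TE)$, with

$$
a(1)=\Lambda,\qquad a_1=a'(1)=\frac{\Lambda}{\mathcal E_T},\qquad a_2=a''(1)=\frac{\Lambda(1-2\mathcal E_T)}{\mathcal E_T^2}.
$$

Primes on $a$ denote derivatives with respect to $E$, and primes on fields denote derivatives with respect to $z$. Integrals without limits run over $[0,1]$. The condition $a_2>0$ means $L>e^2\Lambda$, which is the condition for a falling characteristic quoted in [1].

In the uniform stationary state, electrons carry a fraction $f$ of the current and ions a fraction $p=1-f$:

$$
f'=-a(E)f,\qquad E'=\rho=\frac{\delta p}{E},\qquad p(0)=0,\qquad p(1)=\frac1{1+\gamma}. \tag{2}
$$

We write $E_a=E(0)>0$ and $E_c=E(1)$, and use $\delta$ as control parameter. Since $a_1>0$, the implicit function theorem applied to $E_a$ gives a smooth branch

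$$
E=1+O(\delta),\qquad p=p_0+O(\delta),\qquad p_0(z)=1-e^{-\Lambda z}.
$$

### C. Reference parameters

The nitrogen–GaAs system of [1] has $L=36$, $\gamma=0.08$, $\ell=1.5$ and $\varepsilon=13.1$. Then $\mathcal E_T=0.3807$, $a_1=6.837$ and $a_2=4.287$. The resistances $\mathcal R_s=L_s/\sigma_s$ from 7000 to 700 correspond to $S$ from 0.73 to 7.3.

## III. Stability analysis: Method

### A. Transversal Fourier modes

Consider perturbations proportional to $e^{i\kappa x+\lambda\tau}$. Denote their amplitudes by $n$ for the ion density, $f\theta/E$ for the electron density, $\varphi$ for the potential and $e=-\varphi'$ for the normal field.

The continuity equations can be written as

$$
\mathbf E\cdot\nabla\ln s=-\rho-|\mathbf E|a,\qquad \partial_\tau\rho+\mathbf E\cdot\nabla\rho+\rho^2=s|\mathbf E|a .
$$

In this form, transversal derivatives drop out at first order. With (2) we obtain

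$$
\lambda n+En'+2\rho n=af\theta+\left(\delta fa'+\rho^2/E\right)e, \tag{3}
$$

$$
\theta'=-\delta\left[n/E+\left(a'-\rho/E^2\right)e\right], \tag{4}
$$

with $n(0)=0$ and the emission condition $\theta(1)=(1+\gamma)E_cn(1)$.

Inside the gas, the wave number enters only through Poisson's equation $-\varphi''+\kappa^2\varphi=n$. Put $V=-\varphi(1)$, and let $\mathcal D$ be the inverse of $-\partial_z^2+\kappa^2$ with zero boundary values. Then

$$
\varphi=\mathcal Dn-V\psi,\qquad \psi(z)=\frac{\sinh\kappa z}{\sinh\kappa}.
$$

The following bounds make all later estimates uniform in $\kappa$. The last two follow from the sine expansion.

$$
\|\psi'\|_1=1,\qquad \|(\mathcal Dn)'\|_1\le\frac{\|n\|_\infty}{\sqrt{\pi^2+\kappa^2}},\qquad \|\mathcal Dn\|_1\le\frac{\|n\|_\infty}{\pi^2+\kappa^2}. \tag{5}
$$

Define

$$
K_g=\kappa\coth\kappa,\qquad K_s=\kappa\coth\kappa\ell,\qquad C=\varepsilon K_s+K_g\ge1 .
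$$

The perturbation of the total current at the interface is $-(S+\varepsilon\lambda)K_sV$ on the semiconductor side. On the gas side it is $(\lambda+\delta/E_c)e(1)+\theta(1)$, where $e(1)=K_gV+\int\psi n$. Therefore

$$
YV+\theta(1)+\Big(\lambda+\frac{\delta}{E_c}\Big)\int\psi n=0,\qquad Y=C\lambda+SK_s+\frac{\delta K_g}{E_c}. \tag{6}
$$

This is the eigenvalue problem of [1] in other variables. We call a mode $\kappa$ *stable* if it has no eigenvalue with $\operatorname{Re}\lambda\ge0$, and *unstable* if it has one with $\operatorname{Re}\lambda>0$.

### B. A new field gives an exact identity

Let $X=En-p\theta$. Differentiating and inserting (2)–(4) gives

$$
X'=-\lambda n+\delta a'e,\qquad X(0)=0. \tag{7}
$$

The emission condition is simply $X(1)=0$. When it holds, integration of (7) by parts yields

$$
\lambda\int n=\delta a'(E_c)V+\delta\int a''\rho\,\varphi . \tag{8}
$$

This identity is valid for every current and wave number. It turns a rough approximation of an eigenfunction into a sharp approximation of its eigenvalue.

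Equation (7) also removes the unbounded factor $\lambda$ in front of the integral in (6). If $X(1)=0$, then (6) is equivalent to

$$
YV+I=0,\qquad I=\theta(1)+\int\psi'X+\delta\int\psi\left(a'e+n/E_c\right). \tag{9}
$$

### C. Reduction to a determinant

We prescribe $\theta_c=\theta(1)$ and $v=\delta V$, and disregard the two conditions at $z=1$ for the moment. With $t(z)=\int_0^z dy/E$, define

$$
(\mathcal Tg)(z)=\frac1{E(z)^2}\int_0^z e^{-\lambda[t(z)-t(y)]}E(y)g(y)\,dy,
$$

$$
\mathcal Pg=\mathcal T\Big[af\int_z^1\frac gE\Big],\qquad
\mathcal Kg=\mathcal T\Big[af\int_z^1\Big(a'-\frac\rho{E^2}\Big)g+\Big(fa'+\frac{\delta p^2}{E^3}\Big)g\Big].
$$

Equations (3) and (4) with $n(0)=0$ are equivalent to

$$
n-\delta\mathcal Pn+\delta\mathcal K(\mathcal Dn)'=\theta_c\,\mathcal T[af]+v\,\mathcal K\psi'. \tag{10}
$$

The operators $\mathcal T$, $\mathcal P$ and $\mathcal K$ are analytic in $\lambda$ and independent of $\kappa$. They are bounded from $L^1$ to $C[0,1]$, uniformly for $\operatorname{Re}\lambda\ge-1$. In that half-plane, one integration by parts gives $\|\mathcal T[af]\|_\infty=O(1/|\lambda|)$.

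For small $\delta$, the bounds (5) and a Neumann series show that (10) has a unique solution. The functions $n$, $\theta$ and $X$ are then bounded by a constant times $|\theta_c|+|v|$, uniformly in $\lambda$ and $\kappa$. Section III D shows that the same holds for any $\delta$ at large $\kappa$, in a smaller half-plane. In both cases

$$
(1+\gamma)X(1)=-d\,\theta_c+\tilde d\,v,\qquad I=i_1\theta_c+i_2v .
$$

The four coefficients are uniformly bounded, analytic in $\lambda$ and real for real $\lambda$. They do not depend on the semiconductor. The eigenvalues are exactly the zeros of

$$
\Delta(\lambda)=d\,(Y+\delta i_2)+\delta\,i_1\tilde d . \tag{11}
$$

### D. The local problem

By (5), the term $\delta\mathcal K(\mathcal Dn)'$ in (10) vanishes both for $\delta\to0$ and for $\kappa\to\infty$. Without it, $d$ becomes

$$
d_\infty(\lambda)=1-(1+\gamma)E_c\left[(1-\delta\mathcal P)^{-1}\mathcal T[af]\right](1).
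$$

**Lemma 1.** *For every stationary state with $\delta\ge0$ there is $c>0$ such that the following holds for $\operatorname{Re}\lambda\ge-2c$. The operator $(1-\delta\mathcal P)^{-1}$ is uniformly bounded on $C[0,1]$. The only zero of $d_\infty$ is a simple one at $\lambda=0$, and $d_\infty\to1$ as $|\lambda|\to\infty$.*

*Proof.* For $\lambda=0$ and $e=0$, the pair

$$
n_*=p/E^2,\qquad \theta_*=1/E \tag{12}
$$

solves (3), (4) and the emission condition. Hence $d_\infty(0)=0$ once the inverse exists. At $\lambda=0$ we have

$$
n_*=\mathcal T[af/E]=\mathcal T[af]/E_c+\delta\mathcal Pn_* .
$$

Since $E$ increases, $E_an_*\le\mathcal T[af]\le E_cn_*$. It follows that $\delta\mathcal Pn_*\le(1-E_a/E_c)\,n_*$.

For $\operatorname{Re}\lambda\ge-2c$, the kernel of $\mathcal P$ is bounded in modulus by $e^{2ct(1)}$ times its nonnegative value at $\lambda=0$. For small $c$, the operator $\delta\mathcal P$ is therefore a uniform contraction in the norm $\sup|n|/n_*$. It also maps $C[0,1]$ boundedly into this weighted space. So the Neumann series converges uniformly on $C[0,1]$. Since $\mathcal T[af]=O(1/|\lambda|)$, we get $d_\infty\to1$.

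Each term of the series for $1-d_\infty$ is an integral of exponentials $e^{-\lambda\tau}$, $\tau\ge0$, with nonnegative weight. Because $d_\infty(0)=0$, the function $1-d_\infty$ is the Laplace transform of a probability measure. The first term contributes a positive density on an interval. Thus $|1-d_\infty|<1$ for $\operatorname{Re}\lambda\ge0$, $\lambda\ne0$, and $\partial_\lambda d_\infty(0)>0$. The remaining zeros are finite in number and are excluded by decreasing $c$. ∎

## IV. Stability analysis: Dispersion relations

### A. Small current, all wave numbers

Put $M(z)=\int_0^zp_0$, $m=M(1)$ and $\bar M=\int M$. The gas is characterized by

$$
A=\frac{a_1}{m},\qquad N(\kappa)=\frac{a_2}{m}W(\kappa),\qquad B(\kappa)=K_g-A\beta(\kappa), \tag{13}
$$

where

$$
W(\kappa)=\int p_0\,\mathcal Dp_0,\qquad \beta(\kappa)=m-\frac{\bar M}{m}-\int\psi\,(2p_0-1). \tag{14}
$$

The function $W$ is strictly decreasing, and $(1+\kappa^2)W$ lies between two positive constants. The function $\beta$ is bounded. Explicit expressions are given in the appendix.

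**Theorem 1.** *There are $c,\delta_0>0$ such that for $0<\delta\le\delta_0$ the eigenvalues with $\operatorname{Re}\lambda\ge-c$ are exactly the zeros of*

$$
F(\lambda)=(\lambda-\mu)\left[\big(C+\delta r(\lambda)\big)\lambda+SK_s+\delta B_\delta\right]+\delta A_\delta . \tag{15}
$$

*The coefficients are real and satisfy*

$$
A_\delta=A+O(\delta),\qquad B_\delta=B+O(\delta K_g),\qquad \mu=\delta^2N+O\Big(\frac{\delta^3}{1+\kappa^2}\Big).
$$

*The function $r$ is analytic, real for real $\lambda$, and bounded together with its derivative. All constants depend only on $L$ and $\gamma$, and not on $\kappa$, $S$, $\varepsilon$ or $\ell$.*

*Proof.* We first isolate the slow pole. On bounded sets of $\lambda$, the coefficients $d,\tilde d,i_1,i_2$ differ from their values at $\delta=0$ by $O(\delta)$, uniformly in $\kappa$. For large $|\lambda|$ we have $d=1+O(1/|\lambda|)+O(\delta)$.

Take $c$ from Lemma 1 at $\delta=0$. By Rouché's theorem, $d$ has exactly one zero $\mu$ in $\operatorname{Re}\lambda\ge-2c$. This zero is simple, real and $O(\delta)$, and $|d|$ is bounded below for $|\lambda|\ge c$. Hence

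$$
y(\lambda):=i_2+\frac{i_1\tilde d}{d}=\frac{A_\delta}{\lambda-\mu}+b+\lambda r(\lambda).
$$

The maximum principle bounds $r$, and Cauchy's estimate bounds its derivative for $\operatorname{Re}\lambda\ge-c$. With $B_\delta=K_g/E_c+b$, we have $F=(\lambda-\mu)\Delta/d$, so $F$ and $\Delta$ have the same zeros.

Next we compute $A_\delta$ and $b$. They are the Cauchy integrals of $y$ and $y/\lambda$ over $|\lambda|=c$, so they equal their values at $\delta=0$ up to $O(\delta)$. The function $y$ is the value of $I$ for the solution with $v=1$ and $X(1)=0$. At $\delta=0$, where $\delta e$ is replaced by $v\psi'$, this solution obeys

$$
\theta=\theta(0)-a_1\psi,\qquad n=X+p_0\theta,\qquad X'=-\lambda n+a_1\psi',\qquad y=\int\psi'(X+\theta).
$$

Since $n$ has at most a simple pole at $\lambda=0$, $X$ is regular there. Write $\theta(0)=A/\lambda+\theta_0+O(\lambda)$. Then $X=a_1\psi-AM+O(\lambda)$, and $X(1)=0$ gives $A=a_1/m$.

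Moreover $\int n=a_1/\lambda$ exactly, so the constant term of $\int n$ vanishes. This gives

$$
\theta_0=A\Big[\bar M/m-\int\psi\,(1-p_0)\Big].
$$

Using $\int\psi'M=m-\int\psi p_0$, the constant term of $y$ is $\theta_0-A\int\psi'M=-A\beta$.

Finally we compute $\mu$. At $\lambda=\mu$, the solution with $\theta_c=1$ and $v=0$ satisfies $X(1)=0$ and $n=p_0+O(\delta)$. Equations (8) and (5) give

$$
\mu\,[m+O(\delta)]=\delta\int a''\rho\,\mathcal Dn=\delta^2a_2W+O\big(\delta^3/(1+\kappa^2)\big).\qquad∎
$$

Each Fourier mode thus behaves like a resonant circuit. Its capacitance is $C$, and its parallel conductance is $SK_s+\delta B$. Its inductance $1/(\delta A)$ is in series with a resistance $-\delta N/A$. This extends the circuit picture of [3] to all wave numbers. The rate $\mu$ is the growth rate between metal electrodes, the quantity studied in [5].

### B. Counting unstable eigenvalues

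Let $G=SK_s+\delta B_\delta$. Then

$$
F=C\lambda^2+F_1\lambda+F_0+\delta\lambda(\lambda-\mu)r,\qquad F_1=G-\mu C,\qquad F_0=\delta A_\delta-\mu G .
$$

**Lemma 2.** *There is a constant $c_1$, depending only on $L$ and $\gamma$, such that for small $\delta$:*

1. *$\lambda=0$ is an eigenvalue if and only if $F_0=0$.*
2. *An eigenvalue $\lambda=i\omega\neq0$ with real $\omega$ requires $|F_1|\le c_1\delta^2$.*
3. *The mode is stable if $F_0>0$ and $F_1>c_1\delta^2$.*
4. *The mode is unstable if $F_0<0$ or $F_1<-c_1\delta^2$.*

*Proof.* Statement 1 is immediate. For statement 2, the imaginary and real parts of $F(i\omega)/(i\omega-\mu)=0$ give

$$
\omega^2+\mu^2=\frac{\delta A_\delta}{C+\delta\operatorname{Re}r},\qquad F_1=\delta\,(\omega\operatorname{Im}r+\mu\operatorname{Re}r).
$$

Here $\omega^2=O(\delta)$, $\operatorname{Im}r(i\omega)=O(\omega)$ and $\mu=O(\delta^2)$, so $F_1=O(\delta^2)$.

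The same argument applies when $r$ is replaced by $hr$ with $0\le h\le1$. The roots in the right half-plane stay bounded during this deformation, because $|C+h\delta r|\ge1/2$. If $F_0>0$ and $|F_1|>c_1\delta^2$, no root touches the imaginary axis. The number of unstable roots is then that of $C\lambda^2+F_1\lambda+F_0$, namely zero for $F_1>0$ and two for $F_1<0$.

If $F_0<0$, or if $F_0=0$ and $F_1<-c_1\delta^2$, then $F$ is negative for small $\lambda>0$ and positive for large $\lambda$. It therefore has a positive root. ∎

### C. Large wave numbers, any current

We now drop the assumption that $\delta$ is small.

**Theorem 2.** *Fix $\varepsilon$, $\ell$ and any stationary state with $\delta>0$. There are $c,\kappa_0>0$ such that for all $S\ge0$ and $\kappa\ge\kappa_0$ exactly one eigenvalue lies in $\operatorname{Re}\lambda\ge-c$. It is real, and uniformly in $S$,*

$$
\lambda\,\ln\frac{E_c}{E_a}=-\frac{\delta^2a'(E_c)}{(SE_c+\delta)\,\kappa}\left[1+O(\kappa^{-1})\right]+\frac{\delta Q}{\kappa^2}+O(\kappa^{-3}),\qquad Q=\int\frac{a''\rho^2}{E}. \tag{16}
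$$

*Proof.* By Lemma 1 and (5), equation (10) is uniformly solvable for large $\kappa$, and $d=d_\infty+O(1/\kappa)$. Take $c<\delta/[2E_c(1+\varepsilon)]$. Since $K_s$ and $K_g$ approach $\kappa$ exponentially, $\operatorname{Re}Y$ is at least a positive constant times $(1+S)\kappa$. Therefore

$$
\Delta/(Y+\delta i_2)=d_\infty+O(1/\kappa).
$$

By Lemma 1 and Rouché's theorem there is exactly one zero. It is real by conjugation symmetry, and it is $O(1/\kappa)$.

Equation (9) gives $v=O(\theta_c/\kappa)$, so we may normalize $\theta_c=1/E_c$. Then $n=n_*+O(1/\kappa)$ uniformly in $z$. Since $\int\psi\le1/\kappa$, equation (6) gives

$$
V=-\frac{1+O(1/\kappa)}{(SE_c+\delta)\,\kappa}.
$$

The function $\kappa^2\mathcal Dn_*-n_*$ equals $\mathcal Dn_*''-n_*(1)\psi$, because both solve the same Dirichlet problem. Its $L^1$ norm is therefore $O(1/\kappa)$. With $\delta n_*=\rho/E=E'/E$ we obtain

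$$
\delta\int a''\rho\,\varphi=\frac{Q}{\kappa^2}+O(\kappa^{-3})+O(V/\kappa),\qquad \delta\int n=\ln\frac{E_c}{E_a}+O(\kappa^{-1}).
$$

Inserting these expressions into (8) gives (16). ∎

Because $a'>0$, the growth rate at fixed $S$ always tends to zero from below. In the units of [1], with anode field $\mathcal E_a$ and cathode field $\mathcal E_c$, the law is

$$
\lambda(k)\simeq-\frac{J^2\,\alpha'(\mathcal E_c)}{(\sigma_s\mathcal E_c+J)\,\ln(\mathcal E_c/\mathcal E_a)}\;\frac1k .
$$

The limit is zero because of the exact solution (12), in which the focusing of electrons by an ion excess balances the repulsion of the ions.

The term with $Q$ matters for a well conducting layer. Suppose $Q>0$, which holds in particular if $\mathcal E_c\le1/2$. Then (16) shows that for large $S$ there is a band of purely growing modes. It extends from a wave number independent of $S$ up to

$$
\kappa_+=\frac{SE_cQ}{\delta\,a'(E_c)}\,[1+o(1)].
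$$

Stationary instabilities at finite wavelength therefore exist outside the small-current limit as well.

## V. The phase diagram

### A. Threshold of the first instability

From now on we assume $a_2>0$ and $\gamma\le1/4$. The second condition gives $m>1/2$. Since $M$ is strictly convex, $\bar M/m<1/2$. From (14),

$$
\beta(0)=-(2m-1)\left(\tfrac12-\bar M/m\right)<0,\qquad \beta(\infty)=m-\bar M/m>0 .
$$

Thus $B(0)>1$, and $B/K_g\to1$ as $\kappa\to\infty$. In between, $B$ can be negative. Since $A=(\Lambda/m)\ln(L/\Lambda)$ and $\beta$ depends only on $\gamma$, this happens exactly when $L>L_w$, where

$$
L_w=\Lambda\exp\Big[\frac m\Lambda\,\min_{\beta(\kappa)>0}\frac{K_g}{\beta}\Big]. \tag{17}
$$

We exclude the single value $L=L_w$.

At leading order, $F_0$ and $F_1$ vanish at the currents

$$
\delta_T(\kappa)=\frac{A}{SNK_s},\qquad \delta_H(\kappa)=\frac{B+\sqrt{B^2+4NCSK_s}}{2NC}, \tag{18}
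$$

respectively. Both tend to infinity with $\kappa$. Define

$$
\delta_*=\min_{\kappa\ge0}\,\min\{\delta_T(\kappa),\delta_H(\kappa)\}.
$$

Let $\delta_c$ be the true threshold, that is, the infimum of the currents at which some mode is unstable.

**Theorem 3.** *There is $\delta_1>0$ with the following properties, for all $S,\ell>0$ and $\varepsilon\ge1$. If $\delta_*>\delta_1$, then $\delta_c\ge\delta_1/2$. If $\delta_*\le\delta_1$, then*

$$
\delta_c=\delta_*\,[1+O(\delta_*)].
$$

*In the second case a neutral mode exists at $\delta_c$, and every neutral mode is of one of two kinds:*

- *$\lambda=0$ and $\delta_T(\kappa)=\delta_*[1+O(\delta_*)]$;*
- *$\lambda=\pm i\omega\ne0$ and $\delta_H(\kappa)=\delta_*[1+O(\delta_*)]$.*

*All constants depend only on $L$ and $\gamma$.*

*Proof.* Let $B_\pm=\max(\pm B,0)$ and define

$$
\Gamma=\frac{SK_s}{\delta}+B_+,\qquad R_T=\frac{\delta SNK_s}{A},\qquad R_H=\frac{B_-+\delta NC}{\Gamma}.
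$$

The ratios $R_T$ and $R_H$ equal one at $\delta_T$ and $\delta_H$, respectively. Both $R_T/\delta$ and $R_H/\delta$ are nondecreasing in $\delta$.

We first show that $K_g=O(\Gamma)$ for $\delta\le2\delta_*$. For $L<L_w$ this is clear, since $B/K_g$ has a positive lower bound. For $L>L_w$ such a bound holds outside a compact interval in $(0,\infty)$. Fix $\kappa'$ with $B(\kappa')<0$. The inequality $R_H(\delta_*,\kappa')\le1$ implies $SK_s(\kappa')\ge\delta_*|B(\kappa')|$. Moreover $K_s(\kappa)/K_s(\kappa')\ge\min(1,\kappa/\kappa')$ for every $\ell$. So $SK_s/\delta$ is bounded below on the compact interval, which proves the claim.

By Theorem 1, $\mu=\delta^2N[1+O(\delta)]$ and $NB_\delta=O(1)$. For $\delta\le\min(\delta_0,2\delta_*)$ it follows that

$$
\frac{F_0}{\delta A}=1+O(\delta)-R_T[1+O(\delta)],\qquad
\frac{F_1\pm c_1\delta^2}{\delta\,\Gamma}=1+O(\delta)-R_H[1+O(\delta)].
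$$

By Lemma 2 there is a constant $c_2$ such that a mode is stable if both ratios are below $1-c_2\delta$, and unstable if one exceeds $1+c_2\delta$. The monotonicity of $R/\delta$ then gives, for small $\delta_*$,

$$
\delta_*(1-c_2\delta_*)\le\delta_c\le\delta_*(1+3c_2\delta_*).
$$

If $\delta_*>\delta_1$, both ratios are at most $1/2$ for $\delta\le\delta_1/2$, so $\delta_c\ge\delta_1/2$.

Near $\delta_c$, unstable modes have bounded $\kappa$, because both ratios tend to zero as $\kappa\to\infty$. Their eigenvalues are bounded by (15). Taking a limit gives an eigenvalue with $\operatorname{Re}\lambda\ge0$ at $\delta_c$. Its real part vanishes, since otherwise the instability would persist below $\delta_c$. Statements 1 and 2 of Lemma 2 give $R_T=1+O(\delta_*)$ or $R_H=1+O(\delta_*)$ for any neutral mode, and monotonicity yields the two stated cases. ∎

### B. High conductivity: a pure Turing instability

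Let $S\to\infty$ at fixed $\varepsilon$ and $\ell$. Then $\min\delta_H$ increases while $\min\delta_T\to0$. By Theorem 3, the first instability is stationary, and

$$
S\,\delta_c\;\to\;\frac{a_1}{a_2\,\max_\kappa\left[W(\kappa)\,\kappa\coth\kappa\ell\right]}. \tag{19}
$$

The critical wave numbers approach those at which this maximum is attained. At small $\kappa$,

$$
WK_s=\frac{W(0)}{\ell}\Big[1+\Big(\frac{\ell^2}{3}-\xi^2\Big)\kappa^2+O(\kappa^4)\Big],
$$

where $\xi^2<1/\pi^2$ for every $\gamma$ (see the appendix). For $\ell^2>3\xi^2$ the maximum is not at $\kappa=0$.

**Corollary 1.** *If $L_s\ge\sqrt3\,L/\pi$ and the conductivity is sufficiently large, the first instability is a pure Turing instability. All neutral modes have $\lambda=0$ and $\kappa\neq0$, and the uniform mode is stable at threshold.*

The geometry of [1] satisfies this condition. For it, (19) gives $S\delta_c\to25.3$ at $\kappa\approx3.3$, a wavelength of 1.9 gap widths. At small current this requires $S\gg25$, whereas [1] explored $S\le7.3$. So the absence of a Turing instability there reflects the conductivity range and is not a property of the model.

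The mechanism is the lateral inhibition proposed in [8], here derived from the discharge equations. The layer resistance $1/(SK_s)$ initially falls faster with $\kappa$ than the negative resistance of the gas. Neither diffusion nor gas heating is needed.

### C. Low conductivity and long gaps: transit-time waves

Let $S\to0$ at fixed $\varepsilon$ and $\ell$, so that $\min\delta_T\to\infty$.

For $L<L_w$ we have $\delta_H\ge B/(NC)$, which has a positive lower bound. A finite current is then needed, however resistive the layer is. The gas of [1] is of this kind (see the appendix).

For $L>L_w$, the ratio $\delta_H/S$ increases to $K_s/|B|$ where $B<0$. Where $B\ge0$, $\delta_H$ is at least a constant times $\sqrt S$. Theorem 3 therefore gives the following.

**Corollary 2.** *If $L>L_w$ and the conductivity is sufficiently small, the first instability is of Turing–Hopf type, for any $\varepsilon$ and $\ell$. Its wave number lies in the set where $B<0$, and*

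$$
\frac{\delta_c}{S}\;\to\;\min_{B(\kappa)<0}\frac{\kappa\coth\kappa\ell}{|B(\kappa)|}. \tag{20}
$$

For example, at $\gamma=10^{-3}$ one has $m=0.8554$ and $\beta(4)=0.1832$, so (17) gives $L_w<104$. This is less than three times the gap of [1].

The limit (20) does not contain $a_2$, so the falling characteristic does not drive this instability. A field modulation of finite wavelength is concentrated near the cathode. It changes the electron avalanche at once, but the additional ions return only after a delay. This phase lag produces a negative conductance, as in avalanche transit-time diodes [13]. Since $B(0)>1$, a one-dimensional analysis cannot detect the effect.

### D. Large dielectric constant: all conductivities

Fix $\ell$ and let $\varepsilon\to\infty$. Then $\delta_T(0)=O(1/S)$ and $\delta_H(0)=O(1/\varepsilon+\sqrt{S/\varepsilon})$. Hence $\delta_*=O(\varepsilon^{-1/3})$ uniformly in $S$. By Theorem 3, formulas (18) give the threshold for **every** conductivity, with relative error $O(\varepsilon^{-1/3})$.

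Since $K_g/K_s$ is bounded, replacing $C$ by $\varepsilon K_s$ changes $\delta_H$ by a relative amount $O(1/\varepsilon)$. After this replacement, $u=\varepsilon\delta_H$ is the positive root of

$$
Nu^2-(B/K_s)\,u=\varepsilon S .
$$

Subtracting the equation at $\kappa=0$ shows that $\kappa=0$ minimizes $u$ exactly when

$$
u(0)\ge u_w:=\sup_{\kappa>0}\frac{\ell B(0)-B(\kappa)/K_s(\kappa)}{N(0)-N(\kappa)} .
$$

The supremum is finite: the numerator is bounded and $O(\kappa^2)$ near zero, and $dN/d\kappa^2<0$.

As $S$ grows, $u(0)$ increases from $\ell B(0)/N(0)$ to infinity. A Turing–Hopf range therefore exists exactly when

$$
\frac{B(\kappa)}{N(\kappa)K_s(\kappa)}<\frac{\ell B(0)}{N(0)}\quad\text{for some }\kappa. \tag{21}
$$

This holds for all sufficiently thick layers, because $K_s\ge\kappa$. It also holds for the gas and geometry of [1], where the two sides are 4.9 and 7.6 at $\kappa=1.8$.

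Finally, $\min\delta_H$ increases with $S$ and behaves as $\sqrt{S/[\varepsilon N(0)]}$ for $\varepsilon S\gg1$. It crosses the decreasing function $\min\delta_T$ exactly once. Under condition (21) and for $\ell^2>3\xi^2$, the leading-order phase diagram is:

| Conductivity | First instability |
|---|---|
| $0<S<S_w$ | Turing–Hopf |
| $S_w<S<S_T$ | Hopf |
| $S>S_T$ | Turing |

The boundaries are

$$
S_w=\frac{N(0)u_w^2-\ell B(0)u_w}{\varepsilon},\qquad S_T=\left[\frac{\varepsilon N(0)A^2}{(\max_\kappa NK_s)^2}\right]^{1/3}. \tag{22}
$$

Here "Hopf" means that the critical wave number tends to zero as $\varepsilon\to\infty$. The first two rows appear in the order found numerically in [1].

### E. Comparison with published numerical results

At leading order, (15) reads

$$
(\lambda-\delta^2N)(C\lambda+SK_s+\delta B)+\delta A=0 . \tag{23}
$$

Reference [1] quotes three eigenvalues for $\mathcal R_s=7000$. We take $J=(\mathcal U_t-L\mathcal E_T)/\mathcal R_s$ and convert the roots of (23) to its units. No parameter is fitted.

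| $\mathcal U_t$ | $\delta$ | $k$ | $10^3\lambda$ from [1] | $10^3\lambda$ from (23) |
|---|---|---|---|---|
| 23.7 | 0.355 | 0 | $-0.355+7.10i$ | $-0.35+6.5i$ |
| 23.7 | 0.355 | 0.050 | $-0.281+4.32i$ | $-0.27+4.0i$ |
| 46.4 | 1.16 | 0.0267 | $0.46+11.9i$ | $0.85+9.1i$ |

At $\delta=0.355$ the growth rates agree within 4% and the frequencies within about 8%. At $\delta=1.16$, outside the range of the expansion, the agreement is only qualitative.

The growth rate of the complex roots of (23) peaks near $k=0.05$ and $k=0.026$ for the two voltages. The values reported in [1] are 0.050 and 0.0267.

## VI. Conclusions and discussion

At small current, the linear stability of the minimal model is governed by three explicit quantities, $A$, $N(\kappa)$ and $B(\kappa)$. Formulas (18) give the threshold, type and wave number of the first instability, with a relative error in the threshold that is uniform in all layer parameters. Besides the two regimes known from [1], the model has a pure Turing regime and a transit-time Turing–Hopf regime. At any current, short waves obey (16).

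The results have three limitations.

- Theorems 1 and 3 are asymptotic, and we have not evaluated their constants. For the parameters of [1], the leading-order thresholds lie at $\delta\approx0.7$ or above, and (18) extends the Turing–Hopf range to higher conductivities than found there. A quantitative diagram in that range still requires numerical work.
- The statements concern the linear spectrum. They do not determine which nonlinear pattern develops.
- The model omits diffusion, which would damp modes of finite wavelength and can compete with the small growth rates found here. Whether the two additional instabilities survive in a particular gas must be checked separately.

The formulas show where to look for them: more conducting layers for stationary patterns, and longer gaps with weak secondary emission for transit-time waves.

## Appendix: Explicit coefficients

Direct integration gives

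$$
m=1-\frac{1-e^{-\Lambda}}{\Lambda},\qquad \bar M=\frac12-\frac m\Lambda,
$$

$$
\int\psi\,(2p_0-1)=\frac{\tanh(\kappa/2)}{\kappa}-2\,\frac{\kappa-e^{-\Lambda}(\kappa\cosh\kappa+\Lambda\sinh\kappa)}{(\Lambda^2-\kappa^2)\sinh\kappa}.
$$

The singularities at $\kappa=0$ and $\kappa=\Lambda$ are removable. The mean $m$ increases with $\Lambda$ and equals 0.503 at $\gamma=1/4$.

Expanding $p_0$ in the functions $\sqrt2\sin j\pi z$ gives

$$
W(\kappa)=\sum_{j\ge1}\frac{\hat p_j^2}{j^2\pi^2+\kappa^2},\qquad
\hat p_j=\sqrt2\left[\frac{1-(-1)^j}{j\pi}-\frac{j\pi\,[1-(-1)^je^{-\Lambda}]}{\Lambda^2+j^2\pi^2}\right].
$$

Hence $W$ decreases strictly, and $\hat p_1^2\le(\pi^2+\kappa^2)W\le\int p_0^2$. The quantity $\xi^2=-d\ln W/d\kappa^2$ at $\kappa=0$ is a weighted mean of the numbers $1/(j\pi)^2$. Since $\hat p_2\ne0$, we have $\xi^2<1/\pi^2$.

For $L=36$ and $\gamma=0.08$ the values are

$$
m=0.6442,\quad A=10.61,\quad W(0)=0.0393,\quad N(0)=0.262,\quad B(0)=1.33,\quad \xi^2=0.0989 .
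$$

To see that $B>0$ for this gas, note that $\psi/z$ and $2p_0-1$ both increase with $z$. Chebyshev's integral inequality with weight $z$ gives

$$
\int\psi\,(2p_0-1)\ge2\int\psi\int z\,(2p_0-1),
$$

and therefore

$$
\beta(\kappa)\le0.2524-0.2835\,\frac{\tanh(\kappa/2)}{\kappa/2}.
$$

For $\kappa\le2.7$ this yields $A\beta<0.75<K_g$. For $\kappa>2.7$ it yields $A\beta<2.7<K_g$.

## References

[1] I. R. Rafatov, D. D. Šijačić and U. Ebert, Phys. Rev. E **76**, 036206 (2007); arXiv:nlin/0608053.

[2] D. D. Šijačić, U. Ebert and I. Rafatov, Phys. Rev. E **71**, 066402 (2005).

[3] V. N. Melekhin and N. Yu. Naumov, Sov. Phys. Tech. Phys. **29**, 888 (1984); A. V. Phelps, Z. Lj. Petrović and B. M. Jelenković, Phys. Rev. E **47**, 2825 (1993).

[4] Yu. P. Raizer, E. L. Gurevich and M. S. Mokrov, Tech. Phys. **51**, 185 (2006).

[5] I. D. Kaganovich, M. A. Fedotov and L. D. Tsendin, Tech. Phys. **39**, 241 (1994); V. I. Kolobov and A. Fiala, Phys. Rev. E **50**, 3018 (1994); A. A. Kudryavtsev and L. D. Tsendin, Tech. Phys. Lett. **28**, 1036 (2002).

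[6] M. S. Benilov, Phys. Rev. E **77**, 036408 (2008).

[7] W. A. Strauss and M. Suzuki, *Steady states of gas ionization with secondary emission*, arXiv:2003.10796.

[8] C. Radehaus, T. Dirksmeyer, H. Willebrand and H.-G. Purwins, Phys. Lett. A **125**, 92 (1987).

[9] Sh. Amiranashvili, S. V. Gurevich and H.-G. Purwins, Phys. Rev. E **71**, 066404 (2005).

[10] Yu. P. Raizer and M. S. Mokrov, J. Phys. D **43**, 255204 (2010); M. S. Mokrov and Yu. P. Raizer, J. Phys. D **44**, 425202 (2011).

[11] I. Rafatov, Phys. Plasmas **23** (2016), doi:10.1063/1.4971226.

[12] I. Rafatov, Plasma Sources Sci. Technol. **25**, 065014 (2016).

[13] W. T. Read, Bell Syst. Tech. J. **37**, 401 (1958).
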